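\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\krank}{krank}
\newcommand{\A}{\mathbf{A}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{A Simple Proof of Exact Joint Sparse Recovery via Signal Space Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the exact recovery theorem of Kim, Wang, Nguyen, and Shim for signal space matching pursuit (SSMP). The theorem states that SSMP, selecting $L$ indices at a time, recovers a row $K$-sparse matrix of rank $r$ with nonzero rows in general position within $K-r+\lceil r/L\rceil$ iterations, under a Kruskal rank condition if $r=K$ and under a restricted isometry condition if $r<K$. The original proof studies the projected and renormalized sampling matrix by means of five quoted lemmas and the Eckart--Young theorem. We estimate with the original columns instead. One sum then bounds the scores of the support indices from below, and one angle inequality supplies every upper bound. The argument also lowers the constant $1.15$ in the theorem to $1$.
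\end{abstract}

\section{Introduction}

Many problems in signal processing ask for several unknown sparse vectors that share one support. Arranging the vectors as the columns of $\X\in\mathbb{R}^{n\times r}$, one observes
\begin{equation}\label{eq:model}
\Y=\A\X,
\end{equation}
where $\A\in\mathbb{R}^{m\times n}$ ($m\le n$) is the sampling matrix, and $\X$ has rank $r\ge1$ and at most $K$ nonzero rows. Finding $\X$ from $\Y$ is the joint sparse recovery problem.

Several methods take advantage of the rank. When $r=K$, the support can be read off from the column space of $\Y$ by multiple signal classification (MUSIC)~\cite{FB}. When $r<K$, one can find $K-r$ support indices greedily and finish with MUSIC~\cite{KLY,LBJ}, or use rank aware order recursive matching pursuit (RA-ORMP)~\cite{DE}. Kim, Wang, Nguyen, and Shim~\cite{KWNS} introduced signal space matching pursuit (SSMP), which extends RA-ORMP by selecting $L$ indices per iteration. Their main result~\cite[Theorem~1]{KWNS} gives exact recovery within $K-r+\lceil r/L\rceil$ iterations if $r=K$ and $\krank(\A)\ge K+1$, or if $r<K$ and $\A$ has the restricted isometry property (RIP) with
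\begin{equation}\label{eq:old}
\delta_{L(K-r)+r+1}<\max\left\{\frac{\sqrt r}{\sqrt{K+\frac r4}+\sqrt{\frac r4}},\ \frac{\sqrt L}{\sqrt K+1.15\sqrt L}\right\}.
\end{equation}
Theirs is the only proof for general $r$ and $L$ that we know of. This paper makes two contributions.

\begin{itemize}
\item[1)] We prove the whole theorem from the definition of the RIP and elementary linear algebra (Section~\ref{sec:main}). The columns already selected are orthogonal to the residual, so they can be kept in the estimates at no cost. This makes it unnecessary to transfer the RIP to a projected matrix, which is where most of the work in~\cite{KWNS} lies. Our approach extends the angle argument of Chang and Wu~\cite{CW} for orthogonal matching pursuit (OMP); see Section~\ref{sec:previous}.

\item[2)] With no extra work, we obtain the theorem with $1$ in place of $1.15$ in~\eqref{eq:old} (Theorem~\ref{thm:main}). The RIP order and the number of iterations are unchanged.
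\end{itemize}

Our notation is as follows.
\begin{itemize}
\item $S$ is the set of indices of the nonzero rows of $\X$, so $r\le|S|\le K$.
\item $\ba_i$ is the $i$-th column of $\A$. For an index set $J$, $\A_J$ consists of the columns and $\X^J$ of the rows indexed by $J$.
\item $\cR(\cdot)$ is the column space and a prime is the transpose. For matrices, $\|\cdot\|_2$ and $\|\cdot\|_F$ are the spectral and Frobenius norms.
\item $\bP_J$ is the orthogonal projection onto $\cR(\A_J)$, and $\bP_J^\perp=\mathbf{I}-\bP_J$.
\item $\krank(\A)$ is the largest $p$ such that every $p$ columns of $\A$ are linearly independent.
\end{itemize}

\section{The SSMP Algorithm}

\subsection{Preliminaries}

Throughout, we make the assumptions of~\cite[Theorem~1]{KWNS}:
\begin{itemize}
\item[(A1)] the columns of $\A$ have unit $\ell_2$-norm;
\item[(A2)] every $r$ nonzero rows of $\X$ are linearly independent;
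\item[(A3)] $1\le L\le\min\{K,m/K\}$.
\end{itemize}
We abbreviate the RIP order in~\eqref{eq:old} by
\begin{equation}\label{eq:N}
N=L(K-r)+r+1=K+(L-1)(K-r)+1.
\end{equation}

\subsection{Algorithm Description}

We recall the noiseless form of~\cite[Algorithm~1]{KWNS}. Let $S^k$ be the set of indices selected in the first $k$ iterations, with $S^0=\emptyset$. The residual is $\bR^k=\bP_{S^k}^\perp\Y$. Suppressing the dependence on $k$, we write
\[
T=S^k,\qquad J=S\cup T,\qquad s=|S\setminus T|,\qquad \cV=\cR(\bR^k),
\]
and we let $\Q$ be the orthogonal projection onto the residual space $\cV$. The score of an index $i\notin T$ is
\begin{equation}\label{eq:score}
\rho_i=\frac{\|\Q\bP_T^\perp\ba_i\|_2^2}{\|\bP_T^\perp\ba_i\|_2^2}
=\frac{\|\Q\ba_i\|_2^2}{1-\|\bP_T\ba_i\|_2^2},
\end{equation}
where the second form uses $\cV\perp\cR(\A_T)$ and (A1). Whenever we use~\eqref{eq:score}, every $|T|+1$ columns of $\A$ will be independent, so the denominator is positive.

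Iteration $k+1$ adds to $T$ the $L$ indices of largest score, with ties broken arbitrarily. The loop ends when $\bR^k=\mathbf 0$,\footnote{The test in~\cite{KWNS} is that $\cR(\Y)$ and its projection onto $\cR(\A_T)$ are at subspace distance zero, that is, coincide. This is equivalent to $\bR^k=\mathbf 0$.} or when $k$ reaches $\min\{K,\lfloor m/L\rfloor\}$, which is $K$ by (A3). SSMP then takes the least squares (LS) fit of $\Y$ on the selected columns, keeps the indices of the $K$ rows of largest $\ell_2$-norm, and outputs the LS fit on those indices.

In~\cite{KWNS}, the LS fit is computed by inverting $\A_{S^k}'\A_{S^k}$, which presupposes that the selected columns are independent. The hypotheses need not ensure this in the last iteration, where $|S^k|$ can exceed $N$. To cover that case too, we use the usual Gram--Schmidt convention. The columns are listed in order of selection, by decreasing score within an iteration, and a column in the span of its predecessors is left out of the fit. This changes nothing when the inverse exists.

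\section{Exact Recovery Analysis of SSMP}\label{sec:main}

In this section, we prove the recovery theorem and then compare the argument with earlier ones.

\subsection{Definition and Lemmas}

\begin{definition}[RIP~\cite{CT}]
The RIP constant $\delta_N$ of $\A$ is the least $\delta\ge0$ such that
\[
(1-\delta)\|\bx\|_2^2\le\|\A\bx\|_2^2\le(1+\delta)\|\bx\|_2^2
\]
whenever $\bx$ has at most $N$ nonzero entries. If $\delta_N<1$, then $\A$ has the RIP of order $N$.
\end{definition}

From now on, $\delta=\delta_N$. The first lemma is a case of Wielandt's inequality~\cite[Sec.~7.4]{HJ}, stated for RIP matrices in~\cite[Lemma~2.1]{CW}. We include its short proof.

\begin{lemma}\label{lem:angle}
Let $\delta<1$, and let $I$ and $\Lambda$ be disjoint index sets with $|I|+|\Lambda|\le N$. Then $\|\bP_I\bw\|_2\le\delta\|\bw\|_2$ for all $\bw\in\cR(\A_\Lambda)$.
\end{lemma}

\begin{proof}
Let $\bu=\A\bx$ and $\bw=\A\bz$ be unit vectors, with $\bx$ supported in $I$ and $\bz$ in $\Lambda$, and put $c=\langle\bu,\bw\rangle$. Since $\|\bu\pm\bw\|_2^2=2\pm2c$, the RIP gives
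\[
\frac{2+2c}{1+\delta}\le\|\bx+\bz\|_2^2=\|\bx-\bz\|_2^2\le\frac{2-2c}{1-\delta},
\]
so $c\le\delta$. Now maximize over $\bu$.
\end{proof}

The second lemma locates the residual space.

\begin{lemma}\label{lem:dim}
If $\A_J$ has full column rank, then $\dim\cV=\min\{r,s\}$ and
\begin{equation}\label{eq:incl}
\cV\subseteq\cR(\bP_T^\perp\A_{S\setminus T})\subseteq\cR(\A_J).
\end{equation}
\end{lemma}

\begin{proof}
We have $\bR^k=(\bP_T^\perp\A_{S\setminus T})\,\X^{S\setminus T}$. The columns $\ba_i-\bP_T\ba_i$ of the first factor lie in $\cR(\A_J)$. They are independent, because no nontrivial combination of the columns of $\A_{S\setminus T}$ lies in $\cR(\A_T)$. The second factor has rank $\min\{r,s\}$ by (A2).
\end{proof}

\subsection{Recovery Guarantee of SSMP}

We first treat an iteration that begins with more than $r$ support indices missing.

\begin{proposition}\label{prop:early}
Suppose that $s>r$, $|J|+L\le N$, and
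\begin{equation}\label{eq:new}
\delta<\max\left\{\frac{\sqrt r}{\sqrt{K+\frac r4}+\sqrt{\frac r4}},\ \frac{\sqrt L}{\sqrt K+\sqrt L}\right\}.
\end{equation}
Then iteration $k+1$ selects at least one index of $S$.
\end{proposition}

\begin{proof}
Suppose that the set $\Lambda$ of the $L$ newly selected indices misses $S$, and hence $J$. Let $\mu=\min_{j\in\Lambda}\rho_j$. Since $\delta<1$, Lemma~\ref{lem:dim} shows that $\cV$ is an $r$-dimensional subspace of $\cR(\A_J)$.

\noindent\textbf{$\bullet$ Lower bound on $\mu$:}

An index $i\in S\setminus T$ was passed over, so $\|\Q\ba_i\|_2^2\le\rho_i\le\mu$. An index $i\in T$ has $\Q\ba_i=\mathbf 0$. Thus, for an orthonormal basis $\bv_1,\dots,\bv_r$ of $\cV$,
\begin{equation}\label{eq:lower}
K\mu\ge\sum_{i\in J}\|\Q\ba_i\|_2^2=\sum_{l=1}^r\|\A_J'\bv_l\|_2^2\overset{(a)}{\ge}r(1-\delta),
\end{equation}
where (a) holds because the eigenvalues of $\A_J\A_J'$ on $\cR(\A_J)$ are those of $\A_J'\A_J$.

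\noindent\textbf{$\bullet$ Upper bounds on $\mu$:}

The spaces $\cV$ and $\cR(\A_T)$ are orthogonal and both lie in $\cR(\A_J)$. By Lemma~\ref{lem:angle},
\begin{equation}\label{eq:key}
\|\Q\bw\|_2^2+\|\bP_T\bw\|_2^2\le\|\bP_J\bw\|_2^2\le\delta^2\|\bw\|_2^2
\qquad\text{for all }\bw\in\cR(\A_\Lambda).
\end{equation}
For $j\in\Lambda$, put $t_j=\|\bP_T\ba_j\|_2^2$. Taking $\bw=\ba_j$ gives $t_j\le\delta^2$ and
\begin{equation}\label{eq:upper1}
\mu\le\rho_j\le\frac{\delta^2-t_j}{1-t_j}\le\delta^2.
\end{equation}
Summing over $\Lambda$ instead, we get
\begin{equation}\label{eq:upper2}
L(1-\delta^2)\mu\le\sum_{j\in\Lambda}(1-t_j)\rho_j=\|\Q\A_\Lambda\|_F^2
\overset{(a)}{\le}r\|\Q\A_\Lambda\|_2^2
\overset{(b)}{\le}r\delta^2(1+\delta),
\end{equation}
where (a) holds because $\Q$ has rank $r$, and (b) uses~\eqref{eq:key} and $\|\A_\Lambda\|_2^2\le1+\delta$.

\noindent\textbf{$\bullet$ Can these bounds hold together?}

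Substituting $\mu\ge r(1-\delta)/K$ into~\eqref{eq:upper1} and~\eqref{eq:upper2} yields
\[
r(1-\delta)\le K\delta^2\qquad\text{and}\qquad L(1-\delta)^2\le K\delta^2.
\]
Solved for $\delta\in[0,1)$, these say that $\delta$ is at least the first and the second term of the maximum in~\eqref{eq:new}, respectively. This contradicts~\eqref{eq:new}.
\end{proof}

Once at most $r$ support indices are missing, the dimension count behind MUSIC~\cite{FB,DE,LBJ} applies.

\begin{proposition}\label{prop:late}
Suppose that $1\le s\le r$ and $\krank(\A)\ge|J|+1$. Then $\rho_i=1$ for $i\in S\setminus T$, and $\rho_i<1$ for $i\notin J$.
\end{proposition}

\begin{proof}
By~\eqref{eq:score}, $\rho_i\le1$, with equality exactly when $\bP_T^\perp\ba_i\in\cV$. Since $\dim\cV=s$, the first inclusion in~\eqref{eq:incl} is an equality, so $\rho_i=1$ on $S\setminus T$. Conversely, $\bP_T^\perp\ba_i\in\cV$ implies $\ba_i\in\cR(\A_J)$, which the Kruskal rank condition forbids for $i\notin J$.
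\end{proof}

Counting iterations now gives the theorem. Because~\eqref{eq:old} implies~\eqref{eq:new}, it contains~\cite[Theorem~1]{KWNS}.

\begin{theorem}\label{thm:main}
In the model~\eqref{eq:model}, assume (A1)--(A3) and either
\begin{itemize}
\item[(i)] $r=K$ and $\krank(\A)\ge K+1$, or
\item[(ii)] $r<K$ and $\delta=\delta_{L(K-r)+r+1}$ satisfies~\eqref{eq:new}.
\end{itemize}
Then SSMP stops after at most $K-r+\lceil r/L\rceil$ iterations and outputs $\X$.
\end{theorem}

\begin{proof}
In both cases, every set of at most $N$ columns of $\A$ is independent. By Lemma~\ref{lem:dim}, the loop therefore continues as long as $s\ge1$, $|J|\le N$, and $k<K$.

\noindent\textbf{$\bullet$ Number of iterations:}

If each of the first $k$ iterations has selected a support index, then
\begin{equation}\label{eq:count}
s\le K-k\qquad\text{and}\qquad|J|\le K+(L-1)k.
\end{equation}
If also $s>r$, then we are in case (ii) and $k\le K-r-1$, so $|J|+L\le N$ by~\eqref{eq:N}. By Proposition~\ref{prop:early}, the next iteration selects a support index too. Hence $s\le r$ holds for the first time at some $k\le K-r$, and at that time $|J|\le N-1$ by~\eqref{eq:count}.

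From then on, Proposition~\ref{prop:late} applies while $s\ge1$. If $s>L$, the iteration selects $L$ support indices and leaves $J$ unchanged. Otherwise it selects all the missing ones, ahead of every other index. Thus $S\subseteq S^k$ for some $k\le K-r+\lceil r/L\rceil\le K$. The residual then vanishes and the loop ends.

\noindent\textbf{$\bullet$ Output:}

Consider the last support index selected, together with all its predecessors. These indices number at most $|J|+L\le N$ if the final iteration falls under Proposition~\ref{prop:early}, and they form the set $J$ if it falls under Proposition~\ref{prop:late}. Their columns are independent, so no support column is left out of the LS fit. The fit is thus taken on independent columns that include those of $\A_S$, and it equals $\X$. The $K$ indices kept then contain $S$, and their columns are independent because $K<N$. Hence the output is $\X$.
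\end{proof}

\subsection{Relation to Earlier Proofs}\label{sec:previous}

We keep the outline of~\cite{KWNS}: compare scores while $s>r$, finish in the full rank regime, and count iterations. The division at $K-r$ support indices goes back to~\cite{KLY,LBJ}. What changes is how the scores are estimated, as summarized in Table~\ref{tab:compare}.

\begin{table}[!t]
\centering
\caption{Ingredients of the Two Proofs (Lemma Numbers in the Middle Column Refer to~\cite{KWNS})}
\label{tab:compare}
\begin{tabular}{@{}p{3cm}p{7.6cm}p{4.4cm}@{}}
\toprule
\textbf{Step} & \textbf{Proof in~\cite{KWNS}} & \textbf{This paper}\\
\midrule
Lower bound & Eckart--Young theorem and a rank identity (Lemma~5, Appendix~C), diagonal rescaling, and the RIP of the projected matrix (Lemma~4) & The sum~\eqref{eq:lower}\\
First upper bound & A quoted inequality for iterated projections (Lemma~6) & \eqref{eq:key} for one column\\
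Second upper bound & A quoted bound on projected cross products (Lemma~7), with Lemmas~4 and~6 & \eqref{eq:key} for all $L$ columns\\
Final comparison & Monotonicity (Lemma~3), then a quadratic and a quartic inequality & Two quadratic inequalities\\
Case $s\le r$ & Lemma~5 and a singular value bound (Lemma~2) & A dimension count\\
\bottomrule
\end{tabular}
\end{table}

Two choices account for most of the saving. First, the sum in~\eqref{eq:lower} runs over all of $J=S\cup T$ rather than over $S\setminus T$. The extra terms are zero, but with them the sum involves a submatrix of $\A$ whose range contains $\cV$, and the RIP applies as it stands. Second, \eqref{eq:key} controls the numerator and the denominator of the score together, and it holds on the whole span of the wrongly selected columns. It therefore gives both terms of the maximum.

The second choice also explains the better constant. The factor $1+\delta$ in~\eqref{eq:upper2} cancels against $1-\delta^2$. The corresponding factor in~\cite{KWNS} is $1/(1-\delta)$, which leads to the quartic condition $K\delta^2<L(1-\delta)^2(1-\delta^2)$ and from there to $1.15$.

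The closest earlier argument is that of Chang and Wu~\cite[Theorem~2.2]{CW}. They write the OMP residual as a combination of the original columns and apply the angle bound, obtaining the condition $K\delta_{K+1}^2<1-\delta_{K+1}$. Proposition~\ref{prop:early} carries their idea over to an $r$-dimensional residual space, $L$ selections per iteration, and normalized scores. The consequence $t_j\le\delta^2$ of~\eqref{eq:key} is~\cite[Lemma~3]{WWZ}, and a bound of this kind is derived from Wielandt's inequality in~\cite{MC}. The second form of the score in~\eqref{eq:score} is the selection rule of orthogonal subspace matching pursuit~\cite{LBJ}.

For $L=1$, condition~\eqref{eq:new} is the guarantee for RA-ORMP due to Kim, Wang, and Shim~\cite{KWS}. For $r=1$, SSMP is multiple orthogonal least squares~\cite{WL}. Near-optimal conditions specific to that case are given in~\cite{WWZ,KS}, and we claim no improvement on them.

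\section{Conclusion and Discussion}

In this paper, we derived the exact recovery theorem for SSMP from one sum, one angle inequality, and a dimension count, and we removed the constant $1.15$ from its hypothesis. The proof also shows why the hypothesis is a maximum of two terms. An iteration can fail only if $L$ incorrect columns all score at least $r(1-\delta)/K$. The first term rules out even one such column. The second rules out $L$ of them at once, because they must share a residual space of dimension $r$. We have not treated the further results of~\cite{KWNS} on noisy measurements and on running more than $K$ iterations.

\end{document}
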